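\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title{A Poisson allocation of optimal tail from a single flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60D05}
\keywords{Fair allocation, Poisson process, equivariant mapping, continuity equation}

\begin{document}

\begin{abstract}
Mark\'o and Tim\'ar proved that for $d\ge3$ one can assign disjoint cells of
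unit volume to the points of a Poisson process in $\R^d$, deterministically and
equivariantly, so that the diameter of a cell together with its point has the
optimal tail $O(\exp(-bR^d))$. We give a short, self-contained proof. Each point
is spread over a ball whose radius grows at unit speed, and the cells are
carried by the flow of the mean velocity. The analysis consists of Liouville's
formula, Gr\"onwall's inequality and one exponential moment bound. The resulting
rule commutes with all isometries, and its cells are diffeomorphic to a ball.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $\omega$ be a Poisson point process of intensity $1$ in $\R^d$. An
allocation rule gives each $\xi\in\omega$ a cell $\psi_\omega(\xi)$ of volume
$1$, with no overlaps, no extra randomness and no reference to an origin; see
Definition~\ref{def.rule}. One would like every cell to be small and to lie
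near its point.

We give a new proof of the following theorem of Mark\'o and Tim\'ar
\cite[Theorem~1.1]{MT}.

\begin{theorem}\label{main}
Let $d\ge3$. There are an allocation rule $\omega\mapsto\psi_\omega$ for the
Poisson point process and constants $c,b>0$ such that, for all $R>0$,
\[
\P\bigl[\diam(\{0\}\cup\psi_\omega(0))>R \bigm| 0\in\omega\bigr]
\le c\exp(-bR^d).
\]
\end{theorem}

The rule that we construct is also equivariant under all isometries, and each of
its cells is an open set diffeomorphic to a ball. Apart from calculus and the
Poisson distribution, the proof uses only textbook facts about ordinary
differential equations: existence, uniqueness, smooth dependence on the initial
point, Liouville's formula and Gr\"onwall's inequality (see \cite{Ha}).

Informally, a unit of gas is released at each point of $\omega$ and forms a
growing cloud. Where clouds overlap we let all of the gas move with the local
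mean velocity. This does not affect the total density, but it keeps the gases of
different points from mixing. As time passes the density tends to $1$ and the
motion dies out. The region finally occupied by the gas of $\xi$ is the cell of
$\xi$.

We turn to the definitions. Write $\lambda$ for Lebesgue measure and $\Omega$
for the space of locally finite subsets of $\R^d$. The elements of
$\omega\in\Omega$ are called \emph{centers}. We identify a set with its
indicator function.

\begin{definition}[Allocation]\label{def.alloc}
An \emph{allocation} for $\omega\in\Omega$ is a family
$(\psi_\omega(\xi))_{\xi\in\omega}$ of measurable subsets of $\R^d$, the
\emph{cells}, which have measure $1$ and are pairwise disjoint up to null sets.
\end{definition}

\begin{definition}[Allocation rule]\label{def.rule}
Let $\P$ be the law of the Poisson process. An \emph{allocation rule} assigns an
allocation $\psi_\omega$ to each $\omega$ in a translation-invariant set of full
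$\P$-measure, in such a way that
$(\omega,\xi)\mapsto\psi_\omega(\xi)\in L^1(\R^d)$ is measurable and
$\psi_{\omega+x}(\xi+x)=\psi_\omega(\xi)+x$ for all $x\in\R^d$.
\end{definition}

The cells of any allocation rule almost surely cover $\R^d$ up to a null set
\cite{HP}, so this need not be checked separately. Conditioning on $0\in\omega$
refers to the Palm measure $\P'$, which is the law of $\omega\cup\{0\}$ under
$\P$. Its expectation is denoted by $\E'$. Throughout, $d\ge3$, and all
constants depend only on $d$.

The exponent $R^d$ is best possible. As explained in \cite[Section~1]{MT}, for
any allocation rule the probability in Theorem~\ref{main} is at least the
probability that a given ball of radius $R$ contains no center. For $d\le2$ the
tail cannot even be exponential \cite{HP}.

The finite version of the problem goes back to Ajtai, Koml\'os and Tusn\'ady
\cite{AKT}. In infinite volume, Holroyd and Peres \cite{HP} obtained an optimal
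tail with the help of extra randomness. Deterministic rules include the stable
allocation \cite{HHP}, the optimal transport of Huesmann and Sturm \cite{HS},
and the gravitational allocation \cite{CPPR,CPPR2}, whose tail is
$\exp(-R^{1+o(1)})$. The only earlier proof of Theorem~\ref{main} that we know
is the one in \cite{MT}; it is in turn an ingredient of Tim\'ar's optimal factor
matching \cite{T}. That proof runs the dyadic algorithm of \cite{AKT} on every
translate of a grid and estimates it uniformly over the translates. It then
averages over the translates, takes an $L^1$ limit to get a fractional
allocation, and converts this into an allocation by stable marriage.

We keep the basic plan of \cite{AKT,MT}: even out the density one scale after
another, bound the displacement at scales below $R$ trivially, and use
concentration above $R$. But we use no grid, so there is nothing to average, no
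fractional allocation arises, and no conversion is needed. A picture of
expanding gas, there driven by pressure, is proposed as a heuristic in
\cite[Remark~3.10]{MT}.

The tools that replace the grid are also known. Transporting one density to
another by integrating a solution of the continuity equation is Moser's method
\cite{Mo}. It is combined with heat-kernel smoothing in \cite{KM} and, for
random matching, in \cite{AST}. Allocations defined by time-independent gradient
flows appear in \cite{NSV,CPPR}. Replacing crossing straight-line motions by the
flow of their mean velocity is the idea of rectified flow and flow matching
\cite{LGL,LCB,AV}, and the cells that this produces for a Gaussian source and
finitely many atoms are studied in \cite{PHHD}. Our contribution is to run such
a flow for infinite time, on an infinite configuration, with a \emph{compactly
supported} kernel. Compact support bounds the speed by $1$ however irregular the
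configuration is, and this is what yields the optimal tail.

\subsection{Construction}\label{s.cons}
Let $B$ be the open unit ball. Let $\varphi$ be the smooth probability density
that is proportional to $\exp(-1/(1-|z|^2))$ on $B$ and vanishes elsewhere. For
$\omega\in\Omega$, $t>0$ and $x\in\R^d$ define the \emph{density} and the
\emph{current}
\begin{equation}\label{e.rho}
\rho(t,x)=\sum_{\xi\in\omega}t^{-d}\varphi\Bigl(\frac{x-\xi}{t}\Bigr),
\qquad
j(t,x)=\sum_{\xi\in\omega}\frac{x-\xi}{t}\;t^{-d}\varphi\Bigl(\frac{x-\xi}{t}\Bigr).
\end{equation}
Both sums are locally finite, so $\rho$ and $j$ are smooth. The \emph{velocity}
$v=j/\rho$ is defined and smooth on the open set
\[
K=\{\rho>0\}=\{(t,x): |x-\xi|<t\text{ for some }\xi\in\omega\}.
\]
For $\xi\in\omega$ and $z\in B$, let $X_t=X_t(\xi,z)$ be the solution of
\begin{equation}\label{e.ode}
\dot X_t=v(t,X_t)\quad(t>0),\qquad X_t=\xi+tz\ \text{ for all small }t.
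\end{equation}
The cell of $\xi$ is
\begin{equation}\label{e.cell}
\psi_\omega(\xi)=\{X_\infty(\xi,z):z\in B\},\qquad\text{where }
X_\infty(\xi,z)=\lim_{t\to\infty}X_t(\xi,z).
\end{equation}

Section~\ref{s.flow} treats the flow at finite times and states the one
probabilistic estimate that we need. In Section~\ref{s.rule} we let
$t\to\infty$ and deduce Theorem~\ref{main}. The estimate is proved in
Section~\ref{s.tech}.

\section{The flow, bounds}\label{s.flow}

Below, $\nabla$, $\dv$ and $D$ act on the variable $x$, $D_z$ acts on $z$, and
$\|\cdot\|$ is the operator norm. The first lemma holds for every configuration.

\begin{lemma}\label{l.flow}
Let $\omega\in\Omega$. For all $\xi\in\omega$ and $z\in B$, problem
\eqref{e.ode} has a unique solution on $(0,\infty)$, and it is smooth in $z$.
Moreover, for every $t>0$:
\begin{enumerate}
\item[(i)] $|X_t(\xi,z)-\xi|<t$;
\item[(ii)] $X_t$ is injective on $\omega\times B$;
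\item[(iii)] $\rho(t,X_t(\xi,z))\,\det D_zX_t(\xi,z)=\varphi(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau>0$ be such that no other center is within distance $2\tau$ of $\xi$.
If $|x-\xi|<t\le\tau$, only $\xi$ contributes to \eqref{e.rho}, and so
$v(t,x)=(x-\xi)/t$. Hence $X_t=\xi+tz$ solves the equation on $(0,\tau]$.

By \eqref{e.rho}, $v(t,x)$ is a convex combination of vectors in $B$. Thus
\begin{equation}\label{e.speed}
|v|\le1\quad\text{on }K,
\end{equation}
and $|X_t-\xi|\le t-\tau(1-|z|)$ for $t\ge\tau$, as long as the solution exists.
So on bounded intervals $[\tau,T]$ the point $(t,X_t)$ is confined to a compact
subset of $K$. Therefore the solution exists for all time and satisfies (i).
Uniqueness and smoothness in $z$ hold because $v$ is smooth.

If two solutions meet, they coincide at all times. Then $\xi+tz=\xi'+tz'$ for
all small $t$, so $(\xi,z)=(\xi',z')$. This is (ii).

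For (iii), put $w=(x-\xi)/t$. The summand $t^{-d}\varphi(w)$ of $\rho$ has time
derivative $-t^{-d-1}(d\,\varphi(w)+w\cdot\nabla\varphi(w))$, which is minus the
divergence of the corresponding summand of $j$. Hence
$\partial_t\rho+\dv(\rho v)=0$ on $K$, and so
\[
\frac{d}{dt}\rho(t,X_t)=\partial_t\rho+v\cdot\nabla\rho=-(\dv v)\,\rho .
\]
Liouville's formula says that $\frac{d}{dt}\det D_zX_t=(\dv v)\det D_zX_t$.
Thus the product in (iii) is constant in $t$. For $t\le\tau$ it equals
$t^{-d}\varphi(z)\cdot t^d$.
\end{proof}

At large times we expect $\rho$ to be close to $1$ and $j$ close to $0$. To
measure this on the region that the gas of the centers $|\xi|\le a$ can reach,
set
\begin{equation}\label{e.ea}
e_a(t)=\sup_{|x|\le t+a}\bigl(|\rho-1|+|j|+|\nabla\rho|+\|Dj\|\bigr)(t,x),
\qquad a\ge0.
\end{equation}
This is continuous in $t$ and nondecreasing in $a$. Call $\omega$
\emph{regular} if, for every $a$, we have $e_a(t)\to0$ as $t\to\infty$ and
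$\int_1^\infty e_a(t)\,dt<\infty$. It is enough to check integer $a$, so the
regular configurations form a measurable set. This set is invariant under
isometries, since an isometry that moves the origin by $r$ replaces $e_a$ by a
function not exceeding $e_{a+r}$.

\begin{lemma}\label{l.bound}
Under both $\P$ and $\P'$, almost every $\omega$ is regular. Furthermore, there
is $b_0>0$ such that for all $R\ge1$ the event
\[
E_R=\Bigl\{\,\sup_{t\ge R}e_0(t)\le\frac12\ \text{ and }\
\int_R^\infty e_0(t)\,dt\le\frac R2\,\Bigr\}
\]
satisfies $1-\P'[E_R]\le6\exp(-b_0R^d)$.
\end{lemma}

We postpone the proof to Section~\ref{s.tech}.

\section{The allocation rule}\label{s.rule}

Suppose that $e_a(t)\le1/2$. Then $\rho(t,\cdot)\ge1/2$ on the ball
$|x|\le t+a$, so $v(t,\cdot)$ is defined on all of this ball. From $v=j/\rho$,
$Dv=(Dj-v\otimes\nabla\rho)/\rho$ and \eqref{e.speed} we get
\begin{equation}\label{e.v}
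|v(t,x)|\le2e_a(t)\quad\text{and}\quad\|Dv(t,x)\|\le2e_a(t)
\qquad\text{for }|x|\le t+a.
\end{equation}
This allows us to carry parts (ii) and (iii) of Lemma~\ref{l.flow} to
$t=\infty$.

\begin{proposition}\label{p.limit}
If $\omega$ is regular, then the limit $X_\infty$ exists and is injective on
$\omega\times B$. It is $C^1$ in $z$, and $\det D_zX_\infty(\xi,z)=\varphi(z)$.
\end{proposition}

\begin{proof}
It suffices to fix $a$ and consider only centers with $|\xi|\le a$. By
Lemma~\ref{l.flow}(i), their trajectories lie in the ball $|x|\le t+a$ at time
$t$. Choose $T\ge1$ with $e_a\le1/2$ on $[T,\infty)$, and put
$\Lambda=\int_T^\infty2e_a(t)\,dt<\infty$. From now on $t\ge T$, so that
\eqref{e.v} applies.

First, $|\dot X_t|\le2e_a(t)$. Hence $X_t$ converges, uniformly in $z$.

Next, let $(\xi,z)\ne(\xi',z')$ and $u_t=X_t(\xi,z)-X_t(\xi',z')$. Since the
ball is convex, $|\dot u_t|\le2e_a(t)|u_t|$. Gr\"onwall's inequality and
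Lemma~\ref{l.flow}(ii) give $|u_t|\ge e^{-\Lambda}|u_T|>0$. Thus $X_\infty$ is
injective.

Finally, $M_t=D_zX_t(\xi,z)$ solves $\dot M_t=Dv(t,X_t)M_t$. By Gr\"onwall's
inequality $\|M_t\|\le e^{\Lambda}\|M_T\|$, and therefore
$\|\dot M_t\|\le2e_a(t)e^{\Lambda}\|M_T\|$. As $M_T$ is continuous in $z$, it
follows that $M_t$ converges locally uniformly on $B$. So $X_\infty$ is $C^1$ in
$z$, with derivative $\lim_t M_t$. Since $|\rho(t,X_t)-1|\le e_a(t)\to0$,
Lemma~\ref{l.flow}(iii) gives $\det D_zX_\infty=\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define $\psi_\omega$ by \eqref{e.cell} on the set of regular $\omega$, which is
invariant and has full measure. By Proposition~\ref{p.limit} the cells are
disjoint, and $X_\infty(\xi,\cdot)$ is a $C^1$ diffeomorphism from $B$ onto the
open set $\psi_\omega(\xi)$. Changing variables,
\[
\lambda(\psi_\omega(\xi))=\int_B\varphi(z)\,dz=1.
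\]
So $\psi_\omega$ is an allocation.

Let $\gamma$ be an isometry with linear part $O$. Since $\varphi$ is radial,
$v^{\gamma\omega}(t,\gamma x)=Ov^\omega(t,x)$, where the superscript indicates
the configuration. Hence
$X^{\gamma\omega}_t(\gamma\xi,Oz)=\gamma X^\omega_t(\xi,z)$ and
$\psi_{\gamma\omega}(\gamma\xi)=\gamma\psi_\omega(\xi)$.

For measurability, note that $X_t$ is a limit of Euler approximations, so $X_t$
and $X_\infty$ are measurable in $(\omega,\xi,z)$. For any Borel
$f\in L^1(\R^d)$, the distance
\[
\|\mathbf 1_{\psi_\omega(\xi)}-f\|_1
=\|f\|_1+\int_B\bigl(|1-f|-|f|\bigr)(X_\infty(\xi,z))\,\varphi(z)\,dz
\]
is then measurable in $(\omega,\xi)$. This suffices because $L^1$ is separable.
Thus $\psi$ is an allocation rule.

Now let $R\ge1$, and let $\omega\in E_R$ be regular with $0\in\omega$. We use
Lemma~\ref{l.flow}(i) up to time $R$ and \eqref{e.v} with $a=0$ afterwards. For
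every $z\in B$,
\[
|X_\infty(0,z)|\le|X_R(0,z)|+\int_R^\infty2e_0(t)\,dt\le2R.
\]
By Lemma~\ref{l.bound},
$\P'[\diam(\{0\}\cup\psi_\omega(0))>4R]\le6\exp(-b_0R^d)$ for all $R\ge1$. The
theorem follows with $b=4^{-d}b_0$ and $c=6e^{b_0}$, since the asserted bound
exceeds $1$ for radii below $4$.
\end{proof}

\begin{remark}
In \cite{MT}, equivariance under isometries and connectedness of the cells are
discussed as possible modifications of the construction. Here both hold without
modification. We do not claim that a cell contains its center. Of course the
center could be added to the cell as a null set.
\end{remark}

\begin{question}
In the gravitational allocation each center lies in the interior of its cell.
Is there a flow with this property that also has the tail of
Theorem~\ref{main}?
\end{question}

\section{Proof of Lemma \ref{l.bound}}\label{s.tech}

Integration by parts bounds the supremum in \eqref{e.ea} by an average of
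discrepancies of boxes. Jensen's inequality then handles all boxes and all
scales at once, so no union bound is needed.

For $s\in\R$ let $I_s=[0,s)$ if $s\ge0$ and $I_s=[s,0)$ if $s<0$. For
$y\in\R^d$ let $Q_y=I_{y_1}\times\dots\times I_{y_d}$. Define
\[
W(y)=\#(\omega\cap Q_y)-\lambda(Q_y),\qquad
\eps(t)=t^{-2d}\int_{|y|\le3t}|W(y)|\,dy,\qquad
S_R=\int_R^\infty\eps(t)\,dt.
\]

\begin{lemma}\label{l.parts}
There is a constant $C>0$ such that $e_a(t)\le C\eps(t)$ for all
$\omega\in\Omega$, $a\ge0$ and $t\ge\max(1,a)$.
\end{lemma}

\begin{proof}
Let $g$ be smooth with compact support, and write
$\partial=\partial_1\cdots\partial_d$ and
$\sigma(y)=\prod_i(-\operatorname{sgn}y_i)$. The fundamental theorem of
calculus, applied in each coordinate, gives
$g(p)=\int\sigma(y)\mathbf 1_{Q_y}(p)\,\partial g(y)\,dy$ for all $p\in\R^d$.
Sum this over $p\in\omega$ and subtract its integral over $p\in\R^d$. We obtain
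the classical identity of Hlawka and Zaremba \cite{Hl,Z},
\[
\sum_{\xi\in\omega}g(\xi)-\int g=\int\sigma(y)W(y)\,\partial g(y)\,dy.
\]
Take $g(y)=t^{-d}h((x-y)/t)$, where $h$ is smooth and vanishes outside $B$, and
$|x|\le t+a\le2t$. Then $g$ is supported in $\{|y|\le3t\}$ and
$|\partial g|\le t^{-2d}\|\partial h\|_\infty$. Hence
\[
\Bigl|\sum_{\xi\in\omega}t^{-d}h\Bigl(\frac{x-\xi}t\Bigr)-\int h\Bigr|
\le\|\partial h\|_\infty\,\eps(t).
\]
For $h=\varphi$, $z_i\varphi$, $\partial_k\varphi$ and $\partial_k(z_i\varphi)$,
the sum is $\rho$, $j_i$, $t\partial_k\rho$ and $t\partial_kj_i$, respectively,
and $\int h$ is $1$, $0$, $0$ and $0$. Since $t\ge1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.bound}]
Let $R\ge1$. Since $t^{2d}\eps(t)$ is nondecreasing,
\[
t\,\eps(t)\le4^d\int_t^{2t}\eps(s)\,ds\le4^dS_R\qquad\text{for }t\ge R.
\]
Put $\delta=1/(2\cdot4^dC)$. The last display and Lemma~\ref{l.parts} show that
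\begin{equation}\label{e.reduce}
S_R<\infty\ \Longrightarrow\ \omega\text{ is regular},
\qquad\qquad
S_R\le\delta R\ \Longrightarrow\ \omega\in E_R.
\end{equation}

It remains to estimate $S_R$. Let $0<\theta\le1$. A Poisson variable $N$ of mean
$m$ satisfies
$\E e^{\pm\theta(N-m)}=\exp(m(e^{\pm\theta}-1\mp\theta))\le\exp(\theta^2m)$.
Adding a center at $0$ changes $W(y)$ by at most $1$, and $2e<6$. Therefore
\begin{equation}\label{e.mgf}
\E'\exp(\theta|W(y)|)\le6\exp(\theta^2\lambda(Q_y))\le6\exp(\theta^2|y|^d),
\end{equation}
and the same holds for $\E$.

The substitution $t=Rs$, $y=Rsu$ gives
\[
R^{d-1}S_R=\int_1^\infty\!\!\int_{|u|\le3}s^{-d}\,|W(Rsu)|\,du\,ds
=A\int s^{-d/2}\,|W(Rsu)|\,d\nu(s,u).
\]
Here $d\nu=A^{-1}s^{-d/2}\,du\,ds$ is a probability measure on
$\{s\ge1,\,|u|\le3\}$. Its normalizing constant $A$ is finite because $d\ge3$,
and this is the only use of that assumption. Apply Jensen's inequality to $\nu$,
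and then \eqref{e.mgf} with $\theta s^{-d/2}$ in place of $\theta$:
\[
\E'\exp\bigl(\theta R^{d-1}S_R/A\bigr)
\le\int\E'\exp\bigl(\theta s^{-d/2}|W(Rsu)|\bigr)\,d\nu
\le6\exp(3^d\theta^2R^d).
\]
The same bound holds for $\E$, so $S_R$ is almost surely finite under both
measures. By Markov's inequality,
\[
\P'[S_R>\delta R]\le6\exp\bigl(-(\theta\delta/A-3^d\theta^2)R^d\bigr).
\]
Fix $\theta$ so small that $b_0=\theta\delta/A-3^d\theta^2$ is positive. The
lemma now follows from \eqref{e.reduce}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKT} M.~Ajtai, J.~Koml\'os and G.~Tusn\'ady (1984). On optimal
matchings. \emph{Combinatorica} \textbf{4} 259--264.

\bibitem{AV} M.~S.~Albergo and E.~Vanden-Eijnden (2023). Building normalizing
flows with stochastic interpolants. \emph{International Conference on Learning
Representations}.

\bibitem{AST} L.~Ambrosio, F.~Stra and D.~Trevisan (2019). A PDE approach to a
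2-dimensional matching problem. \emph{Probab. Theory Related Fields}
\textbf{173} 433--477.

\bibitem{CPPR} S.~Chatterjee, R.~Peled, Y.~Peres and D.~Romik (2010).
Gravitational allocation to Poisson points. \emph{Ann. of Math. (2)}
\textbf{172} 617--671.

\bibitem{CPPR2} S.~Chatterjee, R.~Peled, Y.~Peres and D.~Romik (2010). Phase
transitions in gravitational allocation. \emph{Geom. Funct. Anal.} \textbf{20}
870--917.

\bibitem{Ha} P.~Hartman (2002). \emph{Ordinary Differential Equations}, 2nd ed.
SIAM, Philadelphia.

\bibitem{Hl} E.~Hlawka (1961). Funktionen von beschr\"ankter Variation in der
Theorie der Gleichverteilung. \emph{Ann. Mat. Pura Appl.} \textbf{54} 325--333.

\bibitem{HHP} C.~Hoffman, A.~E.~Holroyd and Y.~Peres (2006). A stable marriage
of Poisson and Lebesgue. \emph{Ann. Probab.} \textbf{34} 1241--1272.

\bibitem{HP} A.~E.~Holroyd and Y.~Peres (2005). Extra heads and invariant
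allocations. \emph{Ann. Probab.} \textbf{33} 31--52.

\bibitem{HS} M.~Huesmann and K.-T.~Sturm (2013). Optimal transport from Lebesgue
to Poisson. \emph{Ann. Probab.} \textbf{41} 2426--2478.

\bibitem{KM} Y.-H.~Kim and E.~Milman (2012). A generalization of Caffarelli's
contraction theorem via (reverse) heat flow. \emph{Math. Ann.} \textbf{354}
827--862.

\bibitem{LCB} Y.~Lipman, R.~T.~Q.~Chen, H.~Ben-Hamu, M.~Nickel and M.~Le (2023).
Flow matching for generative modeling. \emph{International Conference on
Learning Representations}.

\bibitem{LGL} X.~Liu, C.~Gong and Q.~Liu (2023). Flow straight and fast:
Learning to generate and transfer data with rectified flow. \emph{International
Conference on Learning Representations}.

\bibitem{MT} R.~Mark\'o and \'A.~Tim\'ar (2016). A Poisson allocation of optimal
tail. \emph{Ann. Probab.} \textbf{44} 1285--1307. arXiv:1103.5259.

\bibitem{Mo} J.~Moser (1965). On the volume elements on a manifold.
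\emph{Trans. Amer. Math. Soc.} \textbf{120} 286--294.

\bibitem{NSV} F.~Nazarov, M.~Sodin and A.~Volberg (2007). Transportation to
random zeroes by the gradient flow. \emph{Geom. Funct. Anal.} \textbf{17}
887--935.

\bibitem{PHHD} E.~Pierret, J.~Hertrich, S.~Hurault and J.~Delon (2026).
Tessellations of semi-discrete flow matching. arXiv:2605.07513.

\bibitem{T} \'A.~Tim\'ar (2021). A factor matching of optimal tail between
Poisson processes. arXiv:2106.04524.

\bibitem{Z} S.~K.~Zaremba (1968). Some applications of multidimensional
integration by parts. \emph{Ann. Polon. Math.} \textbf{21} 85--96.

\end{thebibliography}

\end{document}
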